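\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\titleformat*{\section}{\normalsize \bfseries \filcenter}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\normalsize\textbf{Flexibility of the pressure function for expanding maps on a circle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a smooth expanding circle map of degree $d\ge2$. Up to sign, its Lyapunov exponents for the measure of maximal entropy and for the absolutely continuous invariant measure are the slopes of its pressure function at $0$ and $1$. Erchenko found all possible pairs of these slopes. We show that finitely many derivatives of any orders, at finitely many points, can be prescribed together with both asymptotes, subject only to the classical restrictions. The exponents of finitely many given ergodic measures can be prescribed at the same time. In particular, we find the joint range of Erchenko's two exponents and the two extreme exponents, and we realize it by real analytic maps preserving the Lebesgue measure.
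\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and let $E(x)=dx \pmod 1$ on $S^1=\mathbb R/\mathbb Z$. Let $g$ be a smooth (that is, $C^\infty$) expanding map of degree $d$, with the coordinate chosen so that $g(0)=0$. There is a unique orientation preserving homeomorphism $H_g$ with $H_g(0)=0$ and $g\circ H_g=H_g\circ E$ \cite{KH}. It identifies the invariant measures of $g$ with the set $\cM$ of $E$-invariant Borel probability measures. For $\mu\in\cM$ we write $h_\mu$ for the entropy and $\lambda_\mu(g)=\int\log g'\circ H_g\,d\mu$ for the Lyapunov exponent. The exponents of the absolutely continuous invariant measure and of the measure of maximal entropy are denoted by $\lambda_{abs}(g)$ and $\lambda_{mme}(g)$, and the minimum and the maximum of $\lambda_\mu(g)$ by $\underline\lambda(g)$ and $\overline\lambda(g)$. These four numbers are encoded in the \emph{pressure function}
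\[ P_g(t)=\max_{\mu\in\cM}\bigl(h_\mu-t\lambda_\mu(g)\bigr),\qquad t\in\mathbb R. \]

Let us recall its classical properties \cite{R,PP}. It is real analytic, $P_g(0)=\log d$ and $P_g(1)=0$. The maximum is attained at a single measure, the equilibrium state, which has exponent $-P_g'(t)$ and entropy $P_g(t)-tP_g'(t)>0$. In particular, $P_g'(0)=-\lambda_{mme}(g)$ and $P_g'(1)=-\lambda_{abs}(g)$. The number $P_g''(t)$ is the asymptotic variance of $\log g'$ for the equilibrium state, and the further derivatives are, up to sign, the higher asymptotic cumulants. Either $g$ is smoothly conjugate to $E$ and $P_g$ is affine, or $P_g''>0$ everywhere. The asymptote of $P_g$ at $+\infty$ has slope $-\underline\lambda(g)$, and its value at $0$ is the largest entropy of a measure with exponent $\underline\lambda(g)$. The same holds at $-\infty$ with $\overline\lambda(g)$; see \cite[Section 1]{KQ2}.

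Accordingly, we call a smooth function $F:\mathbb R\to\mathbb R$ \emph{admissible} if
\[ F(0)=\log d,\qquad F(1)=0,\qquad F''(t)>0\ \text{ and }\ F(t)-tF'(t)>0\ \text{ for all } t. \]
For such $F$, the function $h=F-tF'$ decreases as $|t|$ grows, and $(F/t)'=-h/t^2$. Hence
\[ F(t)=h_\pm-t\ell_\pm+o(1)\quad\text{as } t\to\pm\infty, \]
where $h_\pm\in[0,\log d)$ and $0<\ell_+<\log d<\ell_-$.

Erchenko \cite{E1} proved that $(\lambda_{abs}(g),\lambda_{mme}(g))$ takes every value $(a,b)$ with $0<a<\log d<b$. (She treats $d=2$ and notes that the proof adapts to any degree.) In other words, $P_g$ can be made tangent to any admissible function at $0$ and $1$. We show that it can be made tangent to any finite order on any finite set, while staying close to that function on the whole line.

\begin{mainthm}
Let $F$ be admissible, let $T\subset\mathbb R$ be finite, and let $r\in\mathbb N$ and $R,\eps>0$. Let $\mu_1,\dots,\mu_k\in\cM$, $k\ge0$, be distinct ergodic measures, and let $\ell_1,\dots,\ell_k\in(\ell_+,\ell_-)$ satisfy $h_{\mu_i}-t\ell_i<F(t)$ for all $t$. Then there is a smooth expanding map $g$ of degree $d$, preserving the Lebesgue measure, such that
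\begin{enumerate}
\item[\textup{(a)}] for $0\le j\le r$, we have $P_g^{(j)}=F^{(j)}$ on $T$ and $|P_g^{(j)}-F^{(j)}|<\eps$ on $[-R,R]$;
\item[\textup{(b)}] $\underline\lambda(g)=\ell_+$, $\overline\lambda(g)=\ell_-$, and $\lambda_{\mu_i}(g)=\ell_i$ for $1\le i\le k$;
\item[\textup{(c)}] $P_g$ has the same two asymptotes as $F$, and $|P_g-F|<\eps$ on $\mathbb R$.
\end{enumerate}
If only \textup{(a)} and \textup{(b)} are required, $g$ can be taken real analytic. It can be taken real analytic with all three properties if and only if $h_+=h_-=0$.
\end{mainthm}

\begin{cor}\label{cor}
Let $0<A<a<\log d<b<B$. Let $\mu_1,\dots,\mu_k\in\cM$ be distinct ergodic measures of entropy less than $\log d$, and let $\ell_i\in(A,B)$ satisfy $\ell_i>h_{\mu_i}$. Then there is a real analytic expanding map $g$ of degree $d$, preserving the Lebesgue measure, with
\[ \bigl(\underline\lambda(g),\lambda_{abs}(g),\lambda_{mme}(g),\overline\lambda(g)\bigr)=(A,a,b,B)\quad\text{and}\quad\lambda_{\mu_i}(g)=\ell_i,\quad 1\le i\le k. \]
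At the same time, the variances $P_g''(0)$ and $P_g''(1)$ can be given any positive values, and finitely many higher derivatives at $0$ and $1$ any real values.
\end{cor}

The inequalities on $(A,a,b,B)$ are necessary unless $g$ is smoothly conjugate to $E$. In both statements, the non-strict versions of the inequalities on $\ell_i$ hold for the invariants of every map. Equality there means that $\mu_i$ is an equilibrium state or has an extreme exponent, and we do not treat these cases.

\begin{rem}\label{sharp}
The finiteness of $T$ and $r$ cannot be relaxed. Kucherenko and Quas \cite[Theorem 1]{KQ2} proved that the pressure function of a H\"older potential on a full shift, if it is not affine, exceeds its asymptotes by at least $e^{-C|t|}$ for some $C$ and all large $|t|$. This applies to $P_g$. Define $F$ by $F(0)=\log d$, $F(1)=0$ and $F''(t)=2e^{-t^2}\log d$. It is admissible, since $F-tF'=e^{-t^2}\log d$, and it approaches its asymptotes at the rate $O(e^{-t^2})$. Thus, for every $g$, we have $P_g(t)\ne F(t)$ for large $|t|$, whether or not the asymptotes agree. By analyticity, $P_g-F$ has only finitely many zeros, counted with multiplicity.
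\end{rem}

These results belong to A.~Katok's flexibility program, which is described in \cite{BKRH}. The closest earlier work after \cite{E1} is by Carlon, Gal-On, Lu, Novick and Thielen, with Dilsavor \cite{C}. They realize $(A,a,b,B)$ by smooth maps when $A$ is small enough and $B$ is large enough in terms of $a$ and $b$, and they expect the whole range to occur. Corollary~\ref{cor} confirms this. They also prove a version of Erchenko's theorem weighted by a Bernoulli measure, which concerns a different pair of invariants and is not covered here. For merely continuous potentials, whole pressure functions were realized by Kucherenko and Quas \cite{KQ1} on a half-line and by Hou, Lin and Tian \cite{HLT} on the line. Uniform approximation of such potentials gives no control of the derivatives of order two or more. Ma and Pollicott \cite{MP} fit certain $2$-jets at one point by locally constant potentials on large alphabets. They also prove an inequality between the second, third and fourth derivatives, with a constant that depends on the potential.

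In \cite[Section 1.4]{E2}, Erchenko asks whether the higher derivatives of the pressure function obey additional restrictions. She works with area-preserving Anosov diffeomorphisms of $\mathbb T^2$. The Main Theorem answers the corresponding question on the circle: no finite set of derivatives does, and the pressure functions of real analytic maps approximate every admissible function in the $C^\infty$ topology on compact sets. We do not prove the analogous statement on the torus.

The proof follows the plan of \cite{E1}: a piecewise linear model, a smoothing, and a topological argument. In Theorem~\ref{step} we construct step functions, which play the role of logarithms of slopes, whose pressure functions are $C^r$-close to a given family. The main idea is to cut the expansion of a point into long blocks and to distribute the values on the blocks according to the Legendre transform of $F$. The pressure is then found from a renewal equation, as in the classical examples of Hofbauer \cite{H}. After that we smooth the step functions, and a fixed point argument gives a map with exactly the required data.

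\section{Proof of the Main Theorem}

We identify $S^1$ with $[0,1)$ and use the base $d$ expansions that do not end in a repeated digit $d-1$. For a word $w$ of length $|w|$, the cylinder $[w]$ is the half-open interval of points whose expansion starts with $w$. A \emph{step function} is a function of finitely many digits. We call it \emph{regular} if it is constant on a two-sided neighborhood of $0\in S^1$. For a step function or a continuous function $\psi$, put $S_n\psi=\sum_{j=0}^{n-1}\psi\circ E^j$ and
\[ P_\psi(t)=\log d+\lim_{n\to\infty}\frac1n\log\int e^{-tS_n\psi}\,dx. \]
For continuous $\psi$ this is the topological pressure of $-t\psi$, so $P_g=P_\psi$ when $\psi=\log g'\circ H_g$.

Enlarging $T$, $r$ and $R$, we assume that $\{0,1\}\subset T\subset(-R,R)$, that $r\ge2$, and that $F(\pm R)$ exceeds the corresponding asymptote by less than $\eps/2$. The $C^r$ norms of functions of $t$ are taken on $[-R,R]$. We write $h_i=h_{\mu_i}$ and $\mathcal I=\{1,\dots,k,+,-\}$.

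First we choose the sets that will carry the extreme exponents. Let $h\in[0,\log d)$, and let $n$ be so large that $\gamma=\frac{(n^2+n+1)h}{n(n-1)\log d}<1$. Consider infinite concatenations of words
\[ 0^n\,1v_1\,1v_2\cdots1v_n\,1,\qquad |v_1|=\dots=|v_n|=n-1, \]
where in the $j$-th word the $v$'s are arbitrary if $\lfloor(j+1)\gamma\rfloor-\lfloor j\gamma\rfloor=1$ and consist of ones otherwise. Take the closure of the union of the orbits of the points with these expansions. The sequence $\lfloor(j+1)\gamma\rfloor-\lfloor j\gamma\rfloor$ has at most $l+1$ subwords of length $l$, each with $\gamma l+O(1)$ ones, so this compact forward invariant set has entropy $h$. In each of its points the longest run of zeros has length $n$ and recurs with bounded gaps. Hence it contains no $d$-adic rational, and different $n$ give disjoint sets. An ergodic measure gives each of them mass $0$ or $1$. We can therefore fix two disjoint sets $K_+$ and $K_-$ of this kind, with entropies $h_+$ and $h_-$, that are null for $\mu_1,\dots,\mu_k$.

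Next we include the prescribed data in a family. Let $\mathcal J=(T\times\{0,\dots,r\})\setminus\{(0,0)\}$. For $(\tau,j)\in\mathcal J$, choose a smooth function $\xi_{\tau,j}$ supported in $(-R,R)$ such that $\xi_{\tau,j}^{(j)}(\tau)=1$ and all its other derivatives of orders $0,\dots,r$ at points of $T$ vanish. For $\theta$ in the cube $\Theta=[-\rho,\rho]^{\mathcal I\sqcup\mathcal J}$, put
\[ F_\theta=F+\sum_{(\tau,j)\in\mathcal J}\theta_{\tau,j}\,\xi_{\tau,j},\qquad \ell_i^\theta=\ell_i+\theta_i\quad(i\in\mathcal I). \]
Note that $F_\theta(0)=\log d$. We fix $\rho\in(0,\ell_+/6)$ so small and $q\in(1,2)$ so close to $1$ that, for all $\theta\in\Theta$,
\begin{enumerate}
\item[(F1)] $F_\theta''>0$, $F_\theta-tF_\theta'>0$ and $\|F_\theta-F\|_{C^r}+\rho<\eps/2$;
\item[(F2)] the numbers $\ell^\theta_1,\dots,\ell^\theta_k$ and $-F_\theta'(s)$, $|s|\le R+1$, lie in $(\ell_++\rho,\ell_--\rho)$;
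\item[(F3)] $h_i-s\ell_i^\theta<G_\theta(s):=\log d+q\bigl(F_\theta(s/q)-\log d\bigr)$ for $i\in\mathcal I$ and $|s|\le2R$.
\end{enumerate}
This is possible by compactness, since all these strict inequalities hold for $\rho=0$ and $q=1$.

\begin{thm}\label{step}
There are regular step functions $\phi_\theta$, $\theta\in\Theta$, depending on a fixed number of digits and continuously on $\theta$, such that
\begin{enumerate}
\item[\textup{(i)}] $\ell_+^\theta\le\phi_\theta\le\ell_-^\theta$, and $\phi_\theta=\ell_\pm^\theta$ on $K_\pm$;
\item[\textup{(ii)}] $|\int\phi_\theta\,d\mu_i-\ell_i^\theta|\le\rho/2$ for $1\le i\le k$;
\item[\textup{(iii)}] $\|P_{\phi_\theta}-F_\theta\|_{C^r}\le\rho/2$.
\end{enumerate}
\end{thm}

We need two lemmas. The first one achieves (i) and (ii) with a pressure function that stays below $F_\theta$. The letters $C$ and $c$ denote positive constants, which may change from line to line but do not depend on $\theta$, on $t\in[-R,R]$, or on the integers $n$, $Q$ and $m$ below.

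\begin{lem}\label{background}
There are an integer $N$ and regular step functions $\beta_\theta$ of the first $N$ digits, continuous in $\theta$, which satisfy \textup{(i)}, satisfy \textup{(ii)} with $\rho/4$ in place of $\rho/2$, and obey
\begin{equation}\label{Lq}
\|e^{-tS_n\beta_\theta}\|_{L^q}\le Cd^{-n}e^{nF_\theta(t)}\qquad(n\ge1,\ |t|\le R).
\end{equation}
Moreover, there is a union $U$ of cylinders of length $N$ such that $\mu_i(U)>3/4$ for $1\le i\le k$ and
\begin{equation}\label{LD}
\operatorname{Leb}\{S_n1_U>n/2-N\}\le Ce^{-cn}\qquad(n\ge1).
\end{equation}
\end{lem}

\begin{proof}
Every real function $f$ of the first $N$ digits satisfies
\begin{equation}\label{holder}
\int e^{S_nf}dx\le e^{2N\|f\|_\infty}\Bigl(\int e^{Nf}dx\Bigr)^{n/N}.
\end{equation}
Indeed, if $N$ divides $n$, we group the terms of $S_nf$ by the residue of the time modulo $N$. This gives $N$ sums of independent terms, and we apply H\"older's inequality. The first factor accounts for the remainder when $N$ does not divide $n$.

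Let $\Delta=\ell_--\ell_++2\rho$. Choose $\eta\in(0,1/4)$ such that $\eta\Delta<\rho/4$ and (F3) still holds with $h_i+2\eta$ in place of $h_i$. In particular, $h_i+2\eta<\log d$. The measures $\mu_i$ are mutually singular. By the Shannon--McMillan--Breiman and Egorov theorems, there are compact sets $K_1,\dots,K_k$, disjoint from each other and from $K_\pm$, such that $\mu_i(K_i)>1-\eta$ and $K_i$ meets at most $e^{N(h_i+\eta/2)}$ cylinders of length $N$ for all large $N$. The last bound also holds for $K_\pm$.

For $i\in\mathcal I$, let $U_i$ be the union of the cylinders of length $N$ whose closures in $S^1$ meet $K_i$, and let $U=\bigcup U_i$. For large $N$, the sets $U_i$ are disjoint neighborhoods of the sets $K_i$, and
\[ \operatorname{Leb}(U_i)\le d^{-N}e^{N(h_i+\eta)}\le e^{-N\eta}. \]
Put $\beta_\theta=\ell_i^\theta$ on $U_i$ and $\beta_\theta=b_\theta$ outside $U$, where the constant $b_\theta$ is determined by $\int\beta_\theta\,dx=-F_\theta'(0)$. As $N\to\infty$, we have $b_\theta\to-F_\theta'(0)$ uniformly in $\theta$. So (i) follows from (F2), and (ii) holds with the error $\eta\Delta$. For large $N$, the function $\beta_\theta$ is regular, because $0$ either belongs to some $K_i$ or lies outside the closure of $U$.

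We claim that, for large $N$,
\[ \Gamma(s):=\log d+\frac1N\log\int e^{-sN\beta_\theta}dx\le G_\theta(s)\qquad(|s|\le2R,\ \theta\in\Theta). \]
Both sides have the same value and derivative at $0$, and $G_\theta''$ has a positive lower bound on this interval. The number $\Gamma''(s)/N$ is the variance of $\beta_\theta$ for the probability density proportional to $e^{-sN\beta_\theta}$. Therefore,
\[ \Gamma''(s)\le N\Delta^2e^{|s|N\Delta}\frac{\operatorname{Leb}(U)}{1-\operatorname{Leb}(U)}. \]
This tends to $0$ uniformly for $|s|\le s_0=\min\{R,\eta/(2\Delta)\}$, which proves the claim for such $s$. For $s_0\le|s|\le2R$, we use
\[ \Gamma(s)\le\max\Bigl\{\log d-sb_\theta,\ \max_{i\in\mathcal I}\,(h_i+\eta-s\ell_i^\theta)\Bigr\}+\frac{\log(k+3)}N. \]
For large $N$, the maximum is below $G_\theta(s)$ by a fixed amount, by the strict convexity of $G_\theta$ and the choice of $\eta$. The claim follows.

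Fix a large $N$, so that also $\operatorname{Leb}(U)<1/2$. The claim and \eqref{holder} with $f=-qt\beta_\theta$ give \eqref{Lq}. If $f$ is a small positive multiple of $1_U-1/2$, then $\int e^{Nf}dx<1$, so \eqref{holder} and Markov's inequality give \eqref{LD}.
\end{proof}

The second lemma tells us which values to put on the blocks of a given length.

\begin{lem}\label{laplace}
For all $n,Q\ge1$, there are numbers $a_1,\dots,a_Q\in-F_\theta'([-R-1,R+1])$, depending continuously on $\theta$, such that
\[ \Bigl\|\sum_{l=1}^Qe^{-n(ta_l+F_\theta(t))}-Qd^{-n}\Bigr\|_{C^r}\le C\bigl(n^{-1/2}Qd^{-n}+e^{-cn}\bigr). \]
\end{lem}

\begin{proof}
Let $h(s)=F_\theta(s)-sF_\theta'(s)$. By (F1), $h(s)\ge h_*>0$ for $|s|\le R+1$ and $\theta\in\Theta$. Taylor's formula gives
\[ F_\theta(t)-tF_\theta'(s)=h(s)+\frac{y^2}2,\qquad y=(s-t)\Bigl(2\int_0^1(1-v)F_\theta''(s+v(t-s))\,dv\Bigr)^{1/2}. \]
The function $y$ is smooth in $(\theta,t,s)$. We have $\partial_sy>0$, since $y\,\partial_sy=(s-t)F_\theta''(s)$ and $\partial_sy=\sqrt{F_\theta''(t)}$ at $s=t$. Fix a smooth function $\chi\ge0$ that equals $1$ on $[-R,R]$ and is positive exactly on $(-R-1,R+1)$. Put
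\[ f(t,s)=e^{-n(F_\theta(t)-tF_\theta'(s))},\qquad d\sigma(s)=\sqrt{\frac{nF_\theta''(s)}{2\pi}}\,\chi(s)\,e^{nh(s)}\,ds. \]
Changing the variable from $s$ to $y$, we get
\[ I(t):=\int f(t,s)\,d\sigma(s)=\sqrt{\frac n{2\pi}}\int V(t,y)\,e^{-ny^2/2}\,dy,\qquad V=\frac{\chi(s)\sqrt{F_\theta''(s)}}{\partial_sy}. \]
The function $V$, extended by zero, is smooth in $(\theta,t,y)$, has compact support in $y$ and does not depend on $n$. Also, $V(t,0)=1$ for $|t|\le R$. Hence $|\partial_t^j(V-1)|\le C|y|$ for $j\le r$, and $\|I-1\|_{C^r}\le Cn^{-1/2}$. In particular, the positive numbers $I(0)$ are bounded away from zero.

Since $f(0,s)=d^{-n}$, the measure $\bar\sigma=\sigma/(d^nI(0))$ is a probability measure. Define $s_l$ by $\bar\sigma([-R-1,s_l])=(l-\frac12)/Q$, and let $a_l=-F_\theta'(s_l)$. These numbers are continuous in $\theta$. Splitting $[-R-1,R+1]$ into $Q$ intervals of $\bar\sigma$-measure $1/Q$, we obtain for $j\le r$
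\[ \Bigl|\sum_{l=1}^Q\partial_t^jf(t,s_l)-Q\int\partial_t^jf\,d\bar\sigma\Bigr|\le\int_{-R-1}^{R+1}|\partial_s\partial_t^jf|\,ds\le Cn^{j+1}e^{-nh_*}. \]
It remains to note that $Q\int f\,d\bar\sigma=Qd^{-n}I(t)/I(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Let $m>N$ be large, $M=d^m$ and $u=10^{m-1}$. Two occurrences of $u$ cannot overlap, and $u$ does not occur in points of $K_\pm$. A \emph{block} is a word $uv$, where $v$ is a possibly empty word that does not contain $u$. Every word starting with $u$ is a concatenation of blocks in exactly one way. The domains of the first return map to $[u]$ are the cylinders $[wu]$, where $w$ is a block, and the return time is $|w|$. With sums taken over blocks, we have
\begin{equation}\label{kac}
\sum_wd^{-|w|}=1,\qquad\sum_w|w|\,d^{-|w|}=M,\qquad\sum_{|w|\ge n}d^{-|w|}\le2e^{-n/(2M)}.
\end{equation}
The equalities are Poincar\'e recurrence and Kac's formula. For the inequality, consider the events that $u$ starts at some position in $[(2j-1)m,2jm)$, where $1\le j\le n/(2m)$ and positions are numbered from $0$. Each has probability $m/M\le1/2$, and they are independent of each other and of $[u]$. So the last sum is at most $(1-m/M)^{\lfloor n/(2m)\rfloor}\le2e^{-n/(2M)}$.

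Since $m>N$, both $S_{|w|}1_U$ and $S_{|w|}\beta_\theta$ are constant on $[wu]$. We call a block $w$ \emph{good} if $|w|\le M^2$ and $S_{|w|}1_U\le|w|/2$ on $[wu]$, and \emph{bad} otherwise. If there are $Q\ge1$ good blocks of length $n$, we list them in a fixed order and assign to them the numbers from Lemma~\ref{laplace}. This defines $a_w$ for good $w$. For bad $w$, let $a_w$ be the value of $S_{|w|}\beta_\theta/|w|$ on $[wu]$.

Let $\omega$ be a two-sided sequence of digits, and cut it just before each occurrence of $u$. If position $0$ lies in a piece that is a good block $w$, put $\tilde\phi_\theta(\omega)=a_w$. Otherwise, put $\tilde\phi_\theta(\omega)=\beta_\theta(\omega_0\dots\omega_{N-1})$. This function depends only on $\omega_{-L},\dots,\omega_L$, where $L=M^2+m$. We define $\phi_\theta(x)$ by substituting the first $2L+1$ digits of $x$ for these coordinates. If $u$ does not occur among these digits, then $\phi_\theta(x)=\beta_\theta(E^Lx)$. This is the case on $K_\pm$ and on both sides of $0$. Together with (F2), this shows that $\phi_\theta$ is regular and satisfies (i).

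Let us check (ii). If $\tilde\phi_\theta(\omega)\ne\beta_\theta(\omega_0\dots\omega_{N-1})$, then $0$ lies in a time interval of length at least $m$ on which the frequency of visits to $U$ is at most $1/2$. Recall that $\mu_i(U)>3/4$, and apply the ergodic theorem in both directions to the two-sided extension of $\mu_i$. It shows that, for almost every $\omega$, the intervals containing $0$ with frequency at most $1/2$ have bounded length. Hence $\int(\phi_\theta-\beta_\theta)\,d\mu_i\to0$ as $m\to\infty$, uniformly in $\theta$, and (ii) holds for large $m$.

To prove (iii), put $W_w(t)=e^{-|w|(ta_w+F_\theta(t))}$ and
\[ \Phi(t,z)=\sum_wW_w(t)\,e^{-z|w|/M},\qquad\Psi(z)=\sum_wd^{-|w|}e^{-z|w|/M}. \]
By \eqref{kac}, $\Psi(0)=1$, $\Psi'(0)=-1$, and each derivative of $\Psi$ is bounded on $[-1/4,1/4]$ uniformly in $m$. Let $\kappa=1-1/q$. Fix $z_0\in(0,\kappa/4]$, independent of $m$, such that $\Psi'\le-1/2$ on $[-z_0,z_0]$.

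Let $d^np_n$ be the number of blocks of length $n$, and let $d^n\pi_n$ be the number of bad ones. On a bad cylinder $[w]$ of length $n$, we have $|S_n\beta_\theta-na_w|\le C$. By H\"older's inequality and \eqref{Lq},
\[ \sum_{w\text{ bad},\,|w|=n}W_w(t)\le Cd^ne^{-nF_\theta(t)}\sum_{w\text{ bad},\,|w|=n}\int_{[w]}e^{-tS_n\beta_\theta}dx\le C\pi_n^\kappa. \]
Also, $|W_w^{(j)}|\le C|w|^jW_w$ for $j\le r$, and $\pi_n\le\pi_n^\kappa$. Using Lemma~\ref{laplace} for the good blocks, we find that on $[-R,R]\times[-z_0,z_0]$
\[ \|\Phi-\Psi\|_{C^r}\le C\sum_{n\ge m}\Bigl(1+\frac nM\Bigr)^re^{z_0n/M}\bigl(n^{-1/2}p_n+e^{-cn}+n^r\pi_n^\kappa\bigr). \]
By \eqref{kac}, the terms with $p_n$ contribute at most $Cm^{-1/2}$. For $n\le M^2$, we have $\pi_n\le Ce^{-cn}$ by \eqref{LD}. For $n>M^2$, \eqref{kac} gives
\[ e^{z_0n/M}\pi_n^\kappa\le2e^{-\kappa n/(4M)}\le2e^{-\kappa\sqrt n/4}. \]
Thus $\|\Phi-\Psi\|_{C^r}\to0$ as $m\to\infty$, uniformly in $\theta$. For large $m$, it follows that $\partial_z\Phi\le-1/4$ and $\Phi(t,z_0)<1<\Phi(t,-z_0)$. By the implicit function theorem, the equation $\Phi(t,z)=1$ has a solution $z(t)$ with $\|z\|_{C^r}\le C$. So (iii) holds for large $m$ once we show that
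\begin{equation}\label{renewal}
P_{\phi_\theta}(t)=F_\theta(t)+z(t)/M\qquad(|t|\le R).
\end{equation}

Fix $m$, $\theta$ and $t$. Let $Z_n$ be the sum of $\exp(-t\sum_i|w_i|a_{w_i})$ over all concatenations of blocks $w_1\cdots w_j$ of total length $n$. Their cylinders partition $[u]$. On each of them, $S_n\phi_\theta=\sum_i|w_i|a_{w_i}+O(L)$. Here the error comes from the shift by $L$ and from the last block, which either has length at most $M^2$ or remains bad however it is continued. Since $E^m$ maps $[u]$ affinely onto $[0,1)$, we get $\frac1n\log Z_n\to P_{\phi_\theta}(t)$. On the other hand, the series
\[ \sum_nZ_ne^{-np}=\sum_{j\ge1}\Bigl(\sum_we^{-|w|(ta_w+p)}\Bigr)^j \]
diverges for $p=F_\theta(t)+z(t)/M$, where the inner sum equals $1$, and converges for all larger $p$. This proves \eqref{renewal}.
\end{proof}

We now have to smooth $\phi_\theta$ without losing control of the derivatives of the pressure. As in the work of Keller and Rugh \cite{KR}, we smooth by convolution and follow an eigenvalue of the transfer operator. Let $BV$ be the space of right continuous complex functions of bounded variation on $[0,1)$, with the norm $\|f\|=\Var f+\|f\|_{L^1}$. We use the following special case of the stability theorem of Keller and Liverani.

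\begin{thml}[\cite{KL}, Theorem 1 and Corollary 1]\label{KL}
Let $\cL_j$, $j\ge0$, be linear operators that are uniformly bounded both on $BV$ and on $L^1$. Suppose that $\|\cL_j-\cL_0\|_{BV\to L^1}\to0$, and that for some $n\ge1$ and $\alpha,C_0>0$
\[ \|\cL_j^nf\|\le\alpha^n\|f\|+C_0\|f\|_{L^1}\qquad(j\ge0,\ f\in BV). \]
Let $\mathbb D\subset\{|z|>\alpha\}$ be a closed disc whose center is an algebraically simple eigenvalue of $\cL_0$ on $BV$ and which contains no other point of its spectrum. Then, for large $j$, the spectrum of $\cL_j$ in $\mathbb D$ consists of one algebraically simple eigenvalue, which lies in the interior of $\mathbb D$.
\end{thml}

\begin{lem}\label{stability}
Let $\phi$ be a step function, and let $D$ be a finite set of nonzero $d$-adic rationals in $S^1$. Let $\psi_j$ be real H\"older functions on $S^1$, with uniformly bounded variation, that converge to $\phi$ locally uniformly on $S^1\setminus D$. Then
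\[ \sup_{\mu\in\cM}\Bigl|\int(\psi_j-\phi)\,d\mu\Bigr|\to0\qquad\text{and}\qquad\|P_{\psi_j}-P_\phi\|_{C^r}\to0. \]
\end{lem}

\begin{proof}
No point of $D$ is periodic. So, for each $n$, some neighborhood of $D$ is visited at most $\#D$ times by every orbit segment of length $n$. As the functions $\psi_j$ are uniformly bounded,
\begin{equation}\label{sums}
\limsup_{j\to\infty}\|S_n(\psi_j-\phi)\|_\infty\le C\quad\text{for every } n.
\end{equation}
Dividing by $n$, we get the first assertion and the locally uniform convergence $P_{\psi_j}\to P_\phi$. By Vitali's theorem, it is enough to show that, for each $t_0\in\mathbb R$, the functions $P_{\psi_j}$ with large $j$ extend to uniformly bounded holomorphic functions on a fixed disc around $t_0$.

For $t\in\mathbb C$ and real $\psi\in BV$, let $\cL_{\psi,t}f(x)=\sum_{E(y)=x}e^{-t\psi(y)}f(y)$. On a cylinder $[w]$ of length $n$,
\[ \Var_{[w]}e^{-tS_n\psi}\le n|t|\,\|e^{-tS_n\psi}\|_\infty\Var\psi,\qquad\sup_{[w]}|f|\le\Var_{[w]}f+d^n\Bigl|\int_{[w]}f\,dx\Bigr|. \]
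Summing over the inverse branches of $E^n$, we obtain
\begin{equation}\label{LY}
\|\cL_{\psi,t}^nf\|\le(2+n|t|\Var\psi)\,\|e^{-tS_n\psi}\|_\infty\sum_{|w|=n}\Bigl(\Var_{[w]}f+d^n\Bigl|\int_{[w]}f\,dx\Bigr|\Bigr),
\end{equation}
where $w$ now runs over all words of length $n$.

Let $\cL=\cL_{\phi,t_0}$. Suppose that $\phi$ depends on the first $l$ digits, and let $\mathcal V$ be the space of all functions of these digits. On $\mathcal V$, the operator $\cL$ is given by a primitive nonnegative matrix. Its Perron eigenvalue is $\lambda=e^{P_\phi(t_0)}$, because $\int\cL^n1\,dx=d^n\int e^{-t_0S_n\phi}dx$. Let $v>0$ be the eigenvector. The function $e^{-t_0\phi}v/(\lambda\,v\circ E)$ takes finitely many positive values and sums to $1$ over the $d$ preimages of any point. So its maximum $\gamma$ is less than $1$, and $e^{-t_0S_n\phi}\le C(\gamma\lambda)^n$.

Let $f_n$ be obtained by averaging $f\in BV$ over the cylinders of length $n$. Then $\cL^nf_n\in\mathcal V$, and \eqref{LY} gives $\|\cL^n(f-f_n)\|\le Cn(\gamma\lambda)^n\|f\|$. Thus $\cL$ has spectral radius at most $\gamma\lambda$ on $BV/\mathcal V$. It follows that $\lambda$ is an isolated and algebraically simple eigenvalue of $\cL$ on $BV$.

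Fix $\alpha\in(\gamma\lambda,\lambda)$ and a disc $\mathbb D$ centered at $\lambda$ as in Theorem~\ref{KL}. By \eqref{sums}, we can fix $n$ so that the factor before the sum in \eqref{LY} is at most $\alpha^n$, both for $(\phi,t_0)$ and for $(\psi_j,t)$ with $j$ large and $t$ near $t_0$. The sum itself is at most $\|f\|+d^n\|f\|_{L^1}$. These operators are uniformly bounded on $BV$ and on $L^1$, and
\[ \|\cL_{\psi_j,t}-\cL\|_{BV\to L^1}\le d\,\|e^{-t\psi_j}-e^{-t_0\phi}\|_{L^1}\to0\quad\text{as }(j,t)\to(\infty,t_0). \]
So Theorem~\ref{KL} applies along every sequence $(j,t)\to(\infty,t_0)$. Hence there is a complex disc $\Omega$ around $t_0$ such that, for all large $j$ and all $t\in\Omega$, the spectrum of $\cL_{\psi_j,t}$ in $\mathbb D$ is a single simple eigenvalue $\lambda_j(t)$, interior to $\mathbb D$. It is holomorphic in $t$, because the operator is.

For real $t$, the Ruelle--Perron--Frobenius theorem \cite{R} gives a probability measure $\nu$ with $\int\cL_{\psi_j,t}f\,d\nu=e^{P_{\psi_j}(t)}\int f\,d\nu$ for all bounded Borel $f$. It defines a nonzero bounded functional on $BV$, so $e^{P_{\psi_j}(t)}$ belongs to the spectrum. If $\Omega$ is small and $j$ is large, this number lies in $\mathbb D$ for all real $t\in\Omega$. Therefore, $\log\lambda_j$ is the required extension.
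\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use the standard correspondence between H\"older potentials and expanding circle maps; see, for example, \cite[Section 7]{CLT}. The potential has to be smooth in the coordinate given by the conjugacy, and the conjugacy depends on the potential. So we look for the conjugacy and for the parameter $\theta$ at the same time.

Let $\mathcal H$ be the set of increasing homeomorphisms $H$ of $[0,1]$, viewed as circle maps, such that
\[ e^{-2\ell_-|w|}\le\operatorname{Leb}H([w])\le e^{-\ell_+|w|/2}\quad\text{for every word } w. \]
It contains the identity and its elements are uniformly H\"older. It is a compact convex subset of $C[0,1]$.

In the smooth case, let $\zeta_\delta$ be a smooth probability density supported in $[-\delta,\delta]$. List the open arcs with rational endpoints as $I_1,I_2,\dots$. Choose smooth functions $\chi_j\ge0$, positive exactly on $I_j$, with $\|\chi_j\|_{C^j}\le1$, and put
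\[ v_H=\sum_{j\ge1}2^{-j}\operatorname{dist}\bigl(I_j,H(K_+\cup K_-)\bigr)\chi_j. \]
This function is smooth and vanishes exactly on $H(K_+\cup K_-)$. It satisfies $0\le v_H\le1$ and $|v_H'|\le1$, and it depends continuously on $H$ in the $C^1$ norm. In the analytic case, let $\zeta_\delta$ be the heat kernel of the circle at time $\delta$, and let $v_H=0$. In both cases, for small $\delta>0$ and $(H,\theta)\in\mathcal H\times\Theta$, define
\[ f_{H,\theta}=(1-\delta v_H)\,\bigl(\zeta_\delta*(\phi_\theta\circ H^{-1})\bigr)+\delta v_H\log d,\qquad\psi_{H,\theta}=f_{H,\theta}\circ H. \]
The function $f_{H,\theta}$ is smooth or real analytic, respectively. Since $\log d=-F'(s)$ for some $s\in(0,1)$, (F2) gives $\ell_+^\theta<\log d<\ell_-^\theta$. Hence $\ell_+^\theta\le\psi_{H,\theta}\le\ell_-^\theta$. The variation of $\psi_{H,\theta}$ is bounded independently of $\delta$, $H$ and $\theta$.

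For a H\"older function $\psi$, let $J(\psi)\in\mathbb R^{\mathcal I\sqcup\mathcal J}$ be the vector of errors
\begin{align*}
J_{\tau,j}&=P_\psi^{(j)}(\tau)-F^{(j)}(\tau),&J_i&=\int\psi\,d\mu_i-\ell_i\quad(1\le i\le k),\\
J_+&=\min_{\mu\in\cM}\int\psi\,d\mu-\ell_+,&J_-&=\max_{\mu\in\cM}\int\psi\,d\mu-\ell_-.
\end{align*}
We claim that, for all small $\delta$ and all $(H,\theta)$,
\begin{equation}\label{close}
\|P_{\psi_{H,\theta}}-F_\theta\|_{C^r}\le\rho\qquad\text{and}\qquad\theta-J(\psi_{H,\theta})\in\Theta.
\end{equation}
If not, \eqref{close} fails along a sequence with $\delta_j\to0$ and $(H_j,\theta_j)\to(H,\theta)$. By regularity, the discontinuities of all the step functions in Theorem~\ref{step} lie in one finite set $D$ of nonzero $d$-adic rationals. For a compact set $X\subset S^1\setminus D$, the distance from $H_j(X)$ to $H_j(D)$ is bounded away from zero. So the corresponding functions $\psi_{H_j,\theta_j}$ converge to $\phi_\theta$ uniformly on $X$. Now Lemma~\ref{stability} and (i)--(iii) give \eqref{close} for large $j$, a contradiction.

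Fix $\delta$ for which \eqref{close} holds and which is less than the distance from $H(K_+\cup K_-)$ to $H(D)$ for every $H\in\mathcal H$. The function $\phi_\theta\circ H^{-1}$ depends continuously on $(H,\theta)$ in $L^1$, so $f_{H,\theta}$ does so in $C^1$. Thus $\psi_{H,\theta}$ varies continuously in the uniform norm and is bounded in some H\"older norm. It follows that it varies continuously in a H\"older norm with a smaller exponent.

Let $\psi=\psi_{H,\theta}$. By the Ruelle--Perron--Frobenius theorem, there is a unique probability measure $\nu$ such that
\begin{equation}\label{conformal}
\nu(E(X))=\int_Xe^{\psi+P_\psi(1)}\,d\nu
\end{equation}
for all Borel sets $X$ on which $E$ is injective. This measure has no atoms. Both $\nu$ (in the weak$^*$ topology) and the derivatives of $P_\psi$ depend continuously on $\psi$ in the H\"older norm \cite{R,PP}. By \eqref{close}, $|P_\psi(1)|\le2\rho$, so $\ell_+/2\le\psi+P_\psi(1)\le2\ell_-$. Iterating \eqref{conformal} on a cylinder, we see that $\widehat H(x)=\nu([0,x])$ belongs to $\mathcal H$. Therefore,
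\[ (H,\theta)\mapsto\bigl(\widehat H,\ \theta-J(\psi_{H,\theta})\bigr) \]
is a continuous map of $\mathcal H\times\Theta$ into itself. By Schauder's theorem, it has a fixed point $(H,\theta)$.

At this point $J(\psi)=0$, and in particular $P_\psi(1)=F(1)=0$. Let $g=H\circ E\circ H^{-1}$. Since $H=\widehat H$ takes $\nu$ to the Lebesgue measure, \eqref{conformal} says that $g'=e^{f_{H,\theta}}>1$. Thus $g$ is a smooth, respectively real analytic, expanding map of degree $d$ with $H_g=H$ and $\log g'\circ H_g=\psi$. The equality $J(\psi)=0$ gives (b) and the equalities in (a), the one at $(\tau,j)=(0,0)$ being automatic. By \eqref{close} and (F1), $\|P_g-F\|_{C^r}<\eps/2$, which completes (a).

Let us turn to the asymptotes, whose slopes are correct by (b). In the smooth case, $\psi=\ell_\pm^\theta$ on $K_\pm$ and $\ell_+^\theta<\psi<\ell_-^\theta$ elsewhere. So the measures with the smallest exponent are exactly those carried by $K_+$, and their largest entropy is $h_+$. The same applies to $K_-$. Hence $P_g$ and $F$ have the same asymptotes.

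For the analytic case we use the Main Theorem of Gao and Shen \cite{GS}. It states that, over a real analytic expanding circle map, all minimizing and maximizing measures of a real analytic function have zero entropy, unless the function is cohomologous to a constant. So, for any real analytic $g$ satisfying (b), both asymptotes of $P_g$ pass through the origin. They agree with those of $F$ if and only if $h_+=h_-=0$.

Suppose that the asymptotes agree. By convexity, the functions $P_g(t)-h_++t\ell_+$ and $F(t)-h_++t\ell_+$ are nonnegative and nonincreasing. Both are less than $\eps$ at $t=R$. Hence $|P_g-F|<\eps$ for $t\ge R$, and likewise for $t\le-R$. This proves (c).

Finally, the invariant density of $g$ is positive and smooth, respectively real analytic \cite{K1,K2}. We conjugate $g$ by the primitive of this density that vanishes at $0$. This changes none of the exponents, and the new map preserves the Lebesgue measure. It is still expanding, because the values of $1/g'$ at the $d$ preimages of any point now sum to $1$.
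\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For small $\eta>0$, consider the affine functions
\begin{gather*}
y_{-\infty}=\log d-\eta-Bt,\qquad y_0=\log d-bt,\qquad y_{1/2}=(1-t)\log d-\eta,\\
y_1=a(1-t),\qquad y_{+\infty}=A(1-t)-\eta.
\end{gather*}
For consecutive indices $\sigma<\tau$, we have $y_\tau(t)-y_\sigma(t)=m_{\sigma\tau}(t-t_{\sigma\tau})$ with $m_{\sigma\tau}>0$ and $t_{\sigma\tau}\in(\sigma,\tau)$. Choose a positive smooth function $f$ that has the finite jets required of $P_g''$ at $0$ and $1$, and has integral $m_{\sigma\tau}$ and barycenter $t_{\sigma\tau}$ on each of the four intervals $(\sigma,\tau)$. To obtain it, start with a positive function with these jets whose integral against $1+|t|$ is very small, and add one bump in each interval.

Let $F$ be the function with $F''=f$ that is tangent to $y_0$ at $0$. The tangent line $F(s)+(t-s)F'(s)$ has derivative $(t-s)f(s)$ with respect to $s$. Integrating in $s$, we see that $F$ is tangent to $y_{1/2}$ at $1/2$ and to $y_1$ at $1$, and has the asymptotes $y_{\pm\infty}$. Since $y_{\pm\infty}(0)>0$, the function $F$ is admissible. If $\eta<\log d-h_{\mu_i}$ and $\eta<\ell_i-h_{\mu_i}$, then the line $h_{\mu_i}-t\ell_i$ lies strictly below $y_{-\infty}$ on $(-\infty,0]$, below $y_{1/2}$ on $[0,1]$, and below $y_{+\infty}$ on $[1,\infty)$. So it lies strictly below $F$. The corollary now follows from parts (a) and (b) of the Main Theorem with $T=\{0,1\}$.
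\end{proof}

\end{document}
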